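\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,mathrsfs,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\nr}[1]{\par\noindent\hspace*{9mm}\llap{\textup{(#1)}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\nat}{\mathbb N}
\newcommand{\SZ}{\mathscr{S\!Z}}
\newcommand{\szl}{\textup{\textsc{Szl}}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gap}{gap}
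\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Approximate factorization of Asplund operators and the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brooker proved that an operator of Szlenk index at most $\omega^\alpha$ factors through a Banach space of Szlenk index at most $\omega^{\alpha+1}$, and that $\omega^\alpha$ suffices when $\alpha$ has uncountable cofinality. For every other nonzero ordinal $\alpha$ we construct a norm-one operator of Szlenk index $\omega^\alpha$ that lies at distance one from the operators factoring through spaces of Szlenk index at most $\omega^\alpha$. The obstruction survives the passage to injective and surjective hulls. This settles, for all ordinals, Brooker's problem on the factorization property and both of his questions on approximate factorization.
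\end{abstract}

\section*{Introduction}

The Szlenk index, which originates in the work of W.~Szlenk \cite{Sz} on universal spaces, assigns an ordinal to each Asplund space and to each Asplund operator. Every Asplund operator factors through an Asplund space, by a theorem of Re{\u\i}nov, Heinrich and Stegall (see \cite{He,St}). It is natural to ask how small the index of that space can be made.

P.~Brooker studied this question in \cite{Br}. He showed that the operators of Szlenk index at most $\omega^\alpha$ form a closed, injective and surjective operator ideal $\SZ_\alpha$, and that each of them factors through a space of index at most $\omega^{\alpha+1}$. The bound can be lowered to $\omega^\alpha$ if $\alpha$ has uncountable cofinality. It cannot be lowered if $\alpha=\omega^\beta$ with $\beta$ of countable cofinality. Write $\Op(\szl_\alpha)$ for the ideal of operators that factor through a space of index at most $\omega^\alpha$. Brooker asked whether $\SZ_\alpha=\Op(\szl_\alpha)$ holds only when $\alpha$ has uncountable cofinality \cite[Problem~4.9]{Br}. He also asked whether $\SZ_\alpha$ is always the closure of $\Op(\szl_\alpha)$, or at least the injective and surjective hull of that closure \cite[Questions~7.1 and~7.2]{Br}.

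The closest later work is that of R.~Causey and K.~Navoyan \cite{CN}, which extends a result of D.~Kutzarova and S.~Prus \cite{KP}. For operators whose domain has a shrinking basis, they determine exactly when there is a factorization with no increase of index. In that setting the only obstruction is the one found by Brooker, namely that the $\eps$-Szlenk indices may grow too fast as $\eps\to0$. In particular, there is no obstruction when $\alpha$ is a sum of two smaller ordinals. Further, an argument of M.~Zippin \cite{Zi} shows that, for operators with separable range, the obstruction disappears once all three hulls are taken (see Section~\ref{sec:sep}).

We show that general operators behave quite differently. For \emph{every} nonzero $\alpha$ of countable cofinality, successors included, there is a norm-one operator $T\in\SZ_\alpha$, from an $\ell_1$-space into an $\ell_\infty$-space, which no element of $\Op(\szl_\alpha)$ approximates better than the zero operator does. Hence the answer to Problem~4.9 of \cite{Br} is affirmative, and for $\alpha>0$ each of Questions~7.1 and~7.2 has an affirmative answer precisely when $\alpha$ has uncountable cofinality. No additional axioms of set theory are used.

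Section~\ref{sec:prelim} fixes notation and records the results that we quote. In Section~\ref{sec:main} we state the main theorem and reduce it to the existence of certain families of functions. These are built in Section~\ref{sec:general} when $\alpha$ is not an uncountable cardinal, and by a different method in Section~\ref{sec:singular} when it is. Section~\ref{sec:sep} shows that our operators must have nonseparable range, and Section~\ref{sec:end} contains two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Banach spaces may be real or complex, and $B_E$ is the closed unit ball of $E$. Closures of subsets of dual spaces are taken in the $w^*$-topology. Let $\mathfrak Q_E:\ell_1(B_E)\to E$ and $\mathfrak J_F:F\to\ell_\infty(B_{F^*})$ be the canonical surjection and embedding. For an operator ideal $\mathscr I$ with norm closure $\overline{\mathscr I}$, an operator $T:E\to F$ belongs to $(\overline{\mathscr I}^{\,inj})^{sur}$ if and only if $\mathfrak J_FT\mathfrak Q_E\in\overline{\mathscr I}$; see \cite[Chapter~4]{Pi}.

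Successor ordinals count as having countable cofinality. Intervals of ordinals carry the order topology, and $\nu^+$ is the successor of a cardinal $\nu$. The ordinals below $\omega^\alpha$ are closed under both ordinary and natural (Hessenberg) addition.

Let $K$ be a compact Hausdorff space with Cantor--Bendixson derivatives $K^{(\xi)}$. If $K$ is scattered, its \emph{height} $\hgt K$ is the least $\xi$ with $K^{(\xi)}=\emptyset$, and the \emph{rank} $\rk(u,K)$ of $u\in K$ is the largest $\xi$ with $u\in K^{(\xi)}$. Each point has a neighbourhood in which all other points have smaller rank. Height does not increase on passing to closed subsets or continuous images. The rank of a point in a finite product is at most the natural sum of the ranks of its coordinates. Thus a finite product of spaces of height less than $\omega^\alpha$ has height less than $\omega^\alpha$. Finally, $\hgt[0,\theta]\le\theta+1$ and $\hgt[0,\omega]=2$.

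\subsection{The Szlenk index}

For a $w^*$-compact set $K\subseteq E^*$ and $\eps>0$, let $s_\eps(K)$ be what remains of $K$ after removing all relatively $w^*$-open subsets of diameter at most $\eps$. Iterating, with intersections at limit stages, gives the sets $s^\xi_\eps(K)$. The least $\xi$ with $s_\eps^\xi(K)=\emptyset$ is denoted $\Sz_\eps(K)$, with value $\infty$ if there is none. By compactness it is never a limit ordinal. Clearly $\Sz_\eps(K)\le\hgt K$ if $K$ is scattered.

Put $\Sz(K)=\sup_{\eps>0}\Sz_\eps(K)$. The indices of a space $E$ are those of $B_{E^*}$, and the indices of an operator $T:E\to F$ are those of $T^*B_{F^*}$. We write $\szl_\alpha$ and $\SZ_\alpha$ for the classes of spaces and of operators with Szlenk index at most $\omega^\alpha$. We quote three results.

\begin{theorem}[{\cite[Theorems~2.2 and~4.1, Corollary~4.8]{Br}}]\label{brooker}
For every ordinal $\alpha$, the class $\SZ_\alpha$ is a closed, injective and surjective operator ideal contained in $\Op(\szl_{\alpha+1})$. If $\cf\alpha>\omega$, then $\SZ_\alpha=\Op(\szl_\alpha)$.
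\end{theorem}

\begin{proposition}[{\cite[p.~212]{La}}]\label{submult}
For every Banach space $Z$ and all $\eps,\eps'>0$ we have $\Sz_{\eps\eps'}(Z)\le\Sz_\eps(Z)\cdot\Sz_{\eps'}(Z)$.
\end{proposition}

\begin{theorem}[Causey \cite{Ca}; see \cite{LPR} for separable spaces]\label{hull}
Let $E$ be a Banach space and let $K\subseteq E^*$ be $w^*$-compact with $\Sz(K)\le\omega^\alpha$. Then the $w^*$-closed absolutely convex hull of $K$ has Szlenk index at most $\omega^\alpha$.
\end{theorem}

Applied to the Dirac measures, Theorem~\ref{hull} shows that $C(L)\in\szl_\alpha$ whenever $\hgt L<\omega^\alpha$. Our upper estimates will come from the following elementary lemma.

\begin{lemma}\label{rank}
Let $L$ be a compact Hausdorff space, $\Phi:L\to E^*$ a $w^*$-continuous map, $\eps>0$, $\eta$ an ordinal and $r:L\to[0,\eta)$ a function. Suppose that every $p\in L$ has a neighbourhood in which each point $q$ satisfies
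\[
r(q)<r(p),\qquad\text{or}\qquad r(q)=r(p)\ \text{ and }\ \norm{\Phi(q)-\Phi(p)}\le\eps .
\]
Then $\Sz_{2\eps}(\Phi(L))\le\eta$.
\end{lemma}

\begin{proof}
The sets $L_\xi=\{r\ge\xi\}$ are closed and $L_\eta=\emptyset$. We show by induction that $s^\xi_{2\eps}(\Phi(L))\subseteq\Phi(L_\xi)$. Limit stages follow from compactness. A point $u\in s_{2\eps}^{\xi+1}(\Phi(L))$ is the $w^*$-limit of a net $\Phi(p_i)$ with $p_i\in L_\xi$ and $\norm{\Phi(p_i)-u}>\eps$. We may assume that $p_i\to p$, so that $\Phi(p)=u$. Then eventually $\xi\le r(p_i)<r(p)$, and hence $p\in L_{\xi+1}$.
\end{proof}

\subsection{Systems of functions}

A \emph{system} is a pair $(X,\F)$, where $X$ is a nonempty set and $\F$ is a nonempty indexed family of functions $X\to[-1,1]$. It is \emph{ternary} if these functions take values in $\{-1,0,1\}$. For $x\in X$ and $A\subseteq X$ put
\[
\hat x=(f(x))_{f\in\F}\in\ell_\infty(\F)=\ell_1(\F)^*,\qquad K(A)=\overline{\{\hat x\mid x\in A\}}.
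\]
The \emph{disjoint union} of systems $(X_i,\F_i)$ consists of $X=\bigsqcup_iX_i$ and $\F=\bigsqcup_i\F_i$, each function being extended by zero. In this case $K(X)\setminus\{0\}$ is the union of the relatively open sets $K(X_i)\setminus\{0\}$. Since both derivations are local,
\begin{equation}\label{union}
\begin{aligned}
\hgt K(X)&\le\big(\sup\nolimits_i\hgt K(X_i)\big)+1,\\
\Sz_\eps(K(X))&\le\big(\sup\nolimits_i\Sz_\eps(K(X_i))\big)+1.
\end{aligned}
\end{equation}

Let $Z$ be a Banach space, $z:X\to Z^*$ a bounded map and $f:X\to[-1,1]$. We denote by $\gap(z,f)$ the norm distance between the $w^*$-closed convex hulls of $z(f^{-1}(1))$ and $z(f^{-1}(-1))$. It is $\infty$ if either set is empty, and otherwise it is attained.

A \emph{mean} on a set $A$ is a positive functional $M$ on $\ell_\infty(A)$ with $M1=1$. It acts on bounded maps $z:A\to Z^*$ by $\langle Mz,v\rangle=M(\langle z(\cdot),v\rangle)$, and the vectors $Mz$ are exactly the points of the $w^*$-closed convex hull of $z(A)$. Thus, for real $c$, we have $\gap(z,f)\le c$ if and only if there are means $M^\pm$ on $f^{-1}(\pm1)$ with $\norm{M^+z-M^-z}\le c$.

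\section{Approximate factorization of $\alpha$-Szlenk operators}\label{sec:main}

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\alpha$ be a nonzero ordinal of countable cofinality. There are sets $\Gamma$ and $X$ and an operator $T:\ell_1(\Gamma)\to\ell_\infty(X)$ such that $\norm T=1$, $\Sz(T)=\omega^\alpha$ and
\[
\norm{T-S}\ge1\quad\text{for every }S:\ell_1(\Gamma)\to\ell_\infty(X)\text{ in }\Op(\szl_\alpha).
\]
In fact, if $\norm{T-S}<1$ and $S$ factors through $Z$, then $\Sz_{1/2}(Z)>\omega^\alpha$. If $\alpha$ is countable, one may take $X$ countable and $|\Gamma|\le2^{\aleph_0}$.
\end{theorem}

\begin{corollary}\label{class}
For a nonzero ordinal $\alpha$, the following are equivalent:
\nr{i} $\alpha$ has uncountable cofinality.
\nr{ii} $\SZ_\alpha=\Op(\szl_\alpha)$.
\nr{iii} $\SZ_\alpha=\overline{\Op(\szl_\alpha)}$.
\nr{iv} $\SZ_\alpha=\big(\overline{\Op(\szl_\alpha)}^{\,inj}\big)^{sur}$.
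\nr{v} $\Op(\szl_\alpha)$ is closed.
\end{corollary}

The case $\alpha=0$ concerns compact and finite-rank operators. There it is classical that (iv) holds and the other four statements fail; see \cite[Section~7]{Br}.

Both results follow from the next proposition. Its essential feature is that the bound in (b) depends on neither $\gamma$ nor $k$.

\begin{proposition}\label{key}
Let $\alpha$ be a nonzero ordinal of countable cofinality. There are ordinals $\eta(\eps)<\omega^\alpha$, $\eps>0$, with the following property. For every $\gamma<\omega^\alpha$ and every integer $k\ge1$ there is a system $(X,\F)$ such that, with $n=2^k$:
\nr{a} $\hgt K(X)<\omega^\alpha$;
\nr{b} $\Sz_\eps(K(X))\le\eta(\eps)$ for every $\eps\ge6/k$;
\nr{c} if $\Sz_{1/2}(Z)\le\gamma$ and $z:X\to B_{Z^*}$ is any map, then $\gap(z,f)\le n2^{1-n}$ for some $f\in\F$.

\noindent If $\alpha$ is countable, then $X$ can be chosen countable and $|\F|\le2^{\aleph_0}$.
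\end{proposition}

We first deduce the theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\cf(\omega^\alpha)=\omega$, there is an increasing sequence $(\gamma_k)$ cofinal in $\omega^\alpha$. Let $(X_k,\F_k)$ be given by Proposition~\ref{key} for $\gamma_k$ and $k$, and put $\delta_k=n2^{1-n}$ with $n=2^k$. Let $(X,\Gamma)$ be the disjoint union of these systems, and define $T:\ell_1(\Gamma)\to\ell_\infty(X)$ by $Te_f=f$. Then $\norm T\le1$.

Fix $\eps>0$. Use (b) for $k\ge6/\eps$, and (a) for the finitely many other $k$. By \eqref{union} we get $\Sz_\eps(K(X))<\omega^\alpha$. The set $T^*B_{\ell_\infty(X)^*}$ is the $w^*$-closed absolutely convex hull of $K(X)$, so $T\in\SZ_\alpha$ by Theorem~\ref{hull}.

Suppose that $A:\ell_1(\Gamma)\to Z$ and $B:Z\to\ell_\infty(X)$ satisfy $\norm B\le1$ and $\norm{T-BA}=1-c$ with $c>0$. Define $z:X\to B_{Z^*}$ by $\langle z(x),v\rangle=(Bv)(x)$. For $f\in\F_k$, the real part of $\langle z(x),Ae_f\rangle$ is at least $c$ when $f(x)=1$, and at most $-c$ when $f(x)=-1$. These inequalities pass to $w^*$-closed convex hulls. If $\Sz_{1/2}(Z)\le\omega^\alpha$, then $\Sz_{1/2}(Z)\le\gamma_k$ for all large $k$, because $\Sz_{1/2}(Z)$ is not a limit ordinal. For these $k$, property (c) gives $2c\le\norm A\delta_k$. This is impossible since $\delta_k\to0$. Hence $\Sz_{1/2}(Z)>\omega^\alpha$.

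Taking $S=0$ now gives $\norm T=1$. By Theorem~\ref{brooker}, $T\notin\SZ_\beta$ for $\beta<\alpha$. The Szlenk index of an Asplund operator is a power of $\omega$ \cite[Proposition~1.5(iii)]{Br}, so $\Sz(T)=\omega^\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
By Theorem~\ref{brooker}, (i) implies all the other statements. Suppose that (i) fails, and keep the notation of the last proof. The operator $T$ shows that (ii) and (iii) fail. For $E=\ell_1(\Gamma)$ and $F=\ell_\infty(X)$, the map $\mathfrak Q_E$ has a bounded linear right inverse and $\mathfrak J_F$ has a bounded linear left inverse. So $\mathfrak J_FT\mathfrak Q_E\notin\overline{\Op(\szl_\alpha)}$, and (iv) fails.

Finally, define $T'e_f=k^{-1}f$ for $f\in\F_k$. The $k$th block of $T'$ has norm at most $1/k$ and factors through $C(K(X_k))\in\szl_\alpha$. Thus $T'\in\overline{\Op(\szl_\alpha)}$. A factorization $T'=BA$ through a member of $\szl_\alpha$, with $\norm B\le1$, would give $2/k\le\norm A\delta_k$ for all large $k$, as above. Since $k\delta_k\to0$, there is no such factorization, and (v) fails.
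\end{proof}

\section{Counterexamples when $\alpha$ is not an uncountable cardinal}\label{sec:general}

In this section we prove Proposition~\ref{key} under the assumption that $\alpha$ is either countable or not a cardinal. Put
\[
\mu=\max\{|\alpha|,\omega\},\qquad
\bar\mu=\begin{cases}1&\text{if }\mu=\omega,\\ \mu&\text{if }\mu>\omega.\end{cases}
\]
Then $\bar\mu<\omega^\alpha$ and $\hgt[0,\mu]<\omega^\alpha$, and $|\gamma|\le\mu$ for every $\gamma<\omega^\alpha$.

We first build ternary systems for which some gap is at most $1$, instead of the trivial bound $2$. Taking products of $n$ functions from such systems makes the gap exponentially small. Averaging $n$ such products multiplies the gap by only $n$, while it makes the contribution of each factor small in norm. To obtain (b), the factors are coupled so that at most one of them has large rank at any point of the closure.

The basic operation lets us make a transfinite sequence of choices in response to a given map $z$, by providing a separate copy of a system for each possible history. This device is in the spirit of Shelah's black boxes \cite{Sh} and of the diagonalization of Ciesielski and Pol \cite{CP}.

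\begin{construction}\label{concat}
Let $\theta$ be a limit ordinal and let $(X_\sigma,\F_\sigma)$, $\sigma<\theta$, be ternary systems. Their \emph{concatenation} has as points the pairs $(h,x)$, where $h\in\prod_{\rho<\sigma}\F_\rho$ and $x\in X_\sigma$ for some $\sigma<\theta$. We write $|h|=\sigma$. Its functions are indexed by $b=(b_\sigma)\in\prod_{\sigma<\theta}\F_\sigma$ and, for $|h|=\sigma$, are given by
\[
b(h,x)=\begin{cases}b_\sigma(x)&\text{if }h=b|_\sigma,\\0&\text{otherwise.}\end{cases}
\]
\end{construction}

\begin{lemma}\label{concatheight}
In Construction~\ref{concat}, let $A_\sigma\subseteq X_\sigma$ satisfy $\hgt K(A_\sigma)\le\eta$ for all $\sigma$. Let $\theta'$ be the order type of $\{\sigma\mid A_\sigma\ne\emptyset\}$, and put $A=\{(h,x)\mid x\in A_{|h|}\}$. Then
\[
\hgt K(A)\le\eta+\hgt[0,\theta']+1 .
\]
\end{lemma}

\begin{proof}
The clopen sets $U_{b,c}=\{u\in K(A)\mid u(b)=c\}$, $c=\pm1$, cover $K(A)\setminus\{0\}$. So it suffices to show that $\hgt U_{b,c}\le\eta+\hgt[0,\theta']$. Let $L$ be the closure in $[0,\theta]\times U_{b,c}$ of the set of pairs
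\[
\big(\sigma+1,\ \widehat{(b|_\sigma,x)}\big),\qquad \sigma<\theta,\quad x\in A_\sigma,\quad b_\sigma(x)=c .
\]
The second projection maps $L$ onto $U_{b,c}$. The fibre of $L$ over a successor $\sigma+1$ is clopen in $L$, and it is a continuous image of a closed subset of $K(A_\sigma)$. It therefore misses $L^{(\eta)}$.

If $\rho\le\theta$ is a limit ordinal and $(\rho,u)\in L$, then $u(b')=c$ when $b'|_\rho=b|_\rho$, and $u(b')=0$ otherwise. Thus the fibre over $\rho$ has at most one point. Consequently the first projection embeds $L^{(\eta)}$ in the closure of $\{\sigma+1\mid A_\sigma\neq\emptyset\}$. This is a closed set of ordinals of order type at most $\theta'+1$, so $\hgt L\le\eta+\hgt[0,\theta']$.
\end{proof}

We shall need to treat many maps $z$ simultaneously. Fix an infinite cardinal $\lambda$. If $\mu=\omega$, call a set \emph{small} when it is finite, and put $\kappa=\omega$. If $\mu>\omega$, call a set \emph{small} when its cardinality is at most $\lambda$, and put $\kappa=(2^\lambda)^+$. In both cases, the product of a small family of finite sets has cardinality less than $\kappa$.

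\begin{construction}\label{gadget}
Define ternary systems $(Y_\gamma,\G_\gamma)$, $\gamma<\omega^\alpha$, as follows. The set $Y_0$ is a singleton and $\G_0=\{0\}$.

Put $Y_{\gamma+1}=\kappa\times Y_\gamma$. The family $\G_{\gamma+1}$ is indexed by the tuples $(a_1,a_2,a_3,g)$, where $a_1,a_2,a_3\in\kappa$ are distinct and $g\in\G_\gamma$. The corresponding function sends $(a_1,y)$ to $1$, $(a_2,y)$ to $-1$, $(a_3,y)$ to $g(y)$, and all other points to $0$.

Let $\gamma$ be a limit ordinal. If $\mu=\omega$, take the disjoint union of all the preceding systems. If $\mu>\omega$, fix a strictly increasing cofinal family $(\gamma_\sigma)_{\sigma<\cf\gamma}$ in $\gamma$, and take the concatenation of the systems $(Y_{\gamma_\sigma},\G_{\gamma_\sigma})$.
\end{construction}

Note that $Y_\gamma$ and $\G_\gamma$ are countable when $\mu=\omega$.

\begin{lemma}\label{flat}
Let $\Lambda$ be a small set. For $t\in\Lambda$, let $z_t:Y_\gamma\to Z^*$ be a bounded map such that $K_t=\overline{z_t(Y_\gamma)}$ satisfies $s_1^\gamma(K_t)=\emptyset$. Then there is $g\in\G_\gamma$ with $\gap(z_t,g)\le1$ for all $t\in\Lambda$.
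\end{lemma}

\begin{proof}
We use induction on $\gamma$. For $\gamma=0$ the hypothesis forces $\Lambda=\emptyset$.

Consider $\gamma+1$. As $s_1^{\gamma+1}(K_t)=\emptyset$, the compact set $s_1^\gamma(K_t)$ is a union of finitely many sets $D_{t,1},D_{t,2},\dots$ of diameter at most $1$. For $a\in\kappa$ put $K_{t,a}=\overline{z_t(\{a\}\times Y_\gamma)}$. Let $c_t(a)$ be the least $i$ such that $K_{t,a}$ meets $D_{t,i}$, or $0$ if there is no such $i$. By the choice of $\kappa$, there are distinct $a_1,a_2,a_3$ with $c_t(a_1)=c_t(a_2)=c_t(a_3)$ for every $t$. Let $\Lambda_0$ be the set of $t$ for which this common value is $0$. For $t\in\Lambda_0$,
\[
s_1^\gamma(K_{t,a_3})\subseteq K_{t,a_3}\cap s_1^\gamma(K_t)=\emptyset .
\]
Hence there is $g\in\G_\gamma$ with $\gap(z_t(a_3,\cdot),g)\le1$ for all $t\in\Lambda_0$. For $t\notin\Lambda_0$, the sets $K_{t,a_1}$ and $K_{t,a_2}$ are at distance at most $1$. So the function indexed by $(a_1,a_2,a_3,g)$ works for every $t$.

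Let $\gamma$ be a limit ordinal. By compactness, for each $t$ there is $\xi<\gamma$ with $s_1^\xi(K_t)=\emptyset$. If $\mu=\omega$, a single $\xi$ serves for all $t$, and we apply the induction hypothesis on $Y_\xi$. If $\mu>\omega$, put $\Lambda_\sigma=\{t\mid s_1^{\gamma_\sigma}(K_t)=\emptyset\}$. Choose $b_\sigma\in\G_{\gamma_\sigma}$ recursively so that $\gap(z_t(b|_\sigma,\cdot),b_\sigma)\le1$ for all $t\in\Lambda_\sigma$. The sets $\Lambda_\sigma$ cover $\Lambda$, so $g=b$ is as required.
\end{proof}

\begin{lemma}\label{gadgetheight}
Let $\gamma<\omega^\alpha$.
\nr{i} $\hgt K(Y_\gamma)<\omega^\alpha$.
\nr{ii} If $\mu>\omega$, there are finite sets $\sh(y)\subseteq\gamma$, $y\in Y_\gamma$, such that
\[
\hgt K(\{y\mid\sh(y)\subseteq D\})<\nu^+
\]
whenever $\nu$ is an infinite cardinal and $D$ is a set of at most $\nu$ ordinals.
\end{lemma}

\begin{proof}
For $A\subseteq Y_\gamma$, the set $K(\kappa\times A)$ is contained in a continuous image of the one-point compactification of $\kappa\times K(A)$, where $\kappa$ is discrete and the point at infinity is sent to $0$. Hence
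\begin{equation}\label{succ}
\hgt K(\kappa\times A)\le\hgt K(A)+1 .
\end{equation}

(i) Define an increasing function $H$ by $H(0)=1$, $H(\gamma+1)=H(\gamma)+1$ and, at limits, $H(\gamma)=(\sup_{\xi<\gamma}H(\xi))+\cf\gamma+2$. By \eqref{union}, \eqref{succ} and Lemma~\ref{concatheight}, we have $\hgt K(Y_\gamma)\le H(\gamma)$. We claim that
\[
H(\gamma+\omega^\beta)\le H(\gamma)+\omega^\beta\cdot3\qquad\text{for all }\gamma,\beta .
\]
This is clear for $\beta=0$. Let $\beta>0$ and assume it for smaller exponents. Every $\xi<\omega^\beta$ is a finite sum of smaller powers of $\omega$, so $H(\gamma+\xi)<H(\gamma)+\omega^\beta$. Since $\cf(\gamma+\omega^\beta)\le\omega^\beta$, the claim follows. Applying it to the terms of the Cantor normal form of $\gamma<\omega^\alpha$ gives $H(\gamma)<\omega^\alpha$.

(ii) Put $\sh=\emptyset$ on $Y_0$ and $\sh(a,y)=\sh(y)$ at successor stages. At a limit stage $\gamma$, put $\sh(h,y)=\sh(y)\cup\{\gamma_{|h|}\}$. The estimate follows by induction on $\gamma$. At successors use \eqref{succ}. At limits only the indices $\sigma$ with $\gamma_\sigma\in D$ contribute. There are at most $\nu$ of them, so Lemma~\ref{concatheight} and the regularity of $\nu^+$ apply.
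\end{proof}

Now fix $\gamma<\omega^\alpha$. Let $(W,\Hh)$ be the concatenation of $\mu$ copies of $(Y_\gamma,\G_\gamma)$, and write $W_\sigma=\{(h,y)\in W\mid|h|=\sigma\}$ for $\sigma<\mu$.

\begin{lemma}\label{timed}
The system $(W,\Hh)$ has the following properties.
\nr{i} $\hgt K(W)<\omega^\alpha$.
\nr{ii} There is $\tau:W\to\mu$ such that $\tau\ge\sigma$ on $W_\sigma$ and $\hgt K(\{\tau\le\rho\})\le\bar\mu$ for every $\rho<\mu$. If $\mu=\omega$, the sets $\{\tau\le\rho\}$ are finite.
\nr{iii} If a net $w_i\in W_{\sigma_i}$ satisfies $\sigma_i\to\mu$ and $\hat w_i\to u$, then $u$ has at most one nonzero coordinate.
\nr{iv} Suppose that $\Sz_1(Z)\le\gamma$ and that $\pi:\Lambda\to\mu$ has small fibres. Given maps $z_t:W_{\pi(t)}\to B_{Z^*}$, $t\in\Lambda$, there is $b\in\Hh$ with $\gap(z_t,b|_{W_{\pi(t)}})\le1$ for all $t$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas~\ref{concatheight} and~\ref{gadgetheight}(i).

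For (ii), suppose first that $\mu=\omega$. Take an injection $\iota:W\to\omega$ and put $\tau(w)=\max\{\sigma,\iota(w)\}$ on $W_\sigma$. If $\mu>\omega$, take an injection $\iota:\gamma\to\mu$ and put
\[
\tau(h,y)=\max\big(\{|h|\}\cup\iota(\sh(y))\big).
\]
Then $\tau(h,y)\le\rho$ means that $|h|\le\rho$ and $\sh(y)\subseteq\iota^{-1}[0,\rho]$. With $\nu=\max\{|\rho|,\omega\}$, Lemmas~\ref{concatheight} and~\ref{gadgetheight}(ii) give $\hgt K(\{\tau\le\rho\})<\nu^+\le\mu$.

For (iii), note that if $b$ and $b'$ are both nonzero at a point of $W_\sigma$, then $b|_\sigma=b'|_\sigma$. For (iv), choose $b_\sigma$ recursively by applying Lemma~\ref{flat} to the maps $z_t(b|_\sigma,\cdot)$ with $\pi(t)=\sigma$.
\end{proof}

\begin{construction}\label{product}
Let $n=2^k$ and $m=n^2$. We define sets $X_0,\dots,X_m$, each with a map $\pi$ into $\mu$. Let $X_0$ be a singleton, on which $\pi=0$. Given $X_{j-1}$, let $(W^j,\Hh^j)$ and $\tau^j$ be as in Lemma~\ref{timed}, with $\lambda=\max\{|X_{j-1}|,\omega\}$. Put
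\[
X_j=\{(t,w)\mid t\in X_{j-1},\ w\in W^j_{\pi(t)}\},\qquad\pi(t,w)=\tau^j(w).
\]
Let $X=X_m$, and write its points as $(w_1,\dots,w_m)$. Split $\{1,\dots,m\}$ into consecutive \emph{blocks} $I_1,\dots,I_n$ of length $n$. The family $\F$ consists of the functions
\[
f_{\mathbf b}(w_1,\dots,w_m)=\frac1n\sum_{i=1}^n\ \prod_{j\in I_i}b^j(w_j),\qquad\mathbf b=(b^1,\dots,b^m)\in\prod_{j=1}^m\Hh^j .
\]
\end{construction}

On $X$ we have $\tau^1(w_1)\le\dots\le\tau^m(w_m)$. The map $\pi:X_{j-1}\to\mu$ has small fibres in the sense used for $W^j$. For $\mu>\omega$ this is the choice of $\lambda$. For $\mu=\omega$ it follows from the same monotonicity and Lemma~\ref{timed}(ii). If $\mu=\omega$, then $X$ is countable and $|\F|\le2^{\aleph_0}$.

\begin{proof}[Proof of Proposition~\ref{key} when $\alpha$ is not an uncountable cardinal]
We verify the three properties for the system of Construction~\ref{product}.

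\smallskip\noindent\emph{Property} (a). Let $L$ be the closure of
\[
\big\{(\hat w_j,\tau^j(w_j))_{j=1}^m\ \big|\ (w_1,\dots,w_m)\in X\big\}
\]
in $\prod_j(K(W^j)\times[0,\mu])$. For $p=(u_j,\tau_j)_{j=1}^m\in L$ put
\[
\Phi(p)(\mathbf b)=\frac1n\sum_{i=1}^n\ \prod_{j\in I_i}u_j(b^j).
\]
Then $\Phi$ maps $L$ continuously onto $K(X)$. It does not involve the $\tau_j$, so $K(X)$ is a continuous image of a closed subset of $\prod_jK(W^j)$. Now (a) follows from Lemma~\ref{timed}(i).

\smallskip\noindent\emph{Property} (b). Write $K_j(\rho)=K(\{\tau^j\le\rho\})$. Every $p=(u_j,\tau_j)_j\in L$ has three properties:
\begin{itemize}
\item $\tau_1\le\dots\le\tau_m$;
\item if $\tau_j<\mu$, then $u_j\in K_j(\tau_j)$, because $[0,\tau_j]$ is open;
\item if $j>1$ and $\tau_{j-1}=\mu$, then $u_j$ has at most one nonzero coordinate, by Lemma~\ref{timed}(iii).
\end{itemize}

Let $N=2^l$ with $0\le l\le k$. Split $\{1,\dots,m\}$ into $N$ consecutive \emph{groups}, each consisting of $n/N$ blocks. Let $c(p)$ be the number of groups that contain an index $j$ with $\tau_j=\mu$. These are the last $c(p)$ groups. Call the first of them \emph{critical}, the others \emph{late}, and all remaining groups \emph{early}. We use the same words for the blocks and indices in these groups. Thus $\tau_j<\mu$ for early $j$, and $u_j$ has at most one nonzero coordinate for late $j$.

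Let $e(p)$ be the number of late blocks that contain an index $j$ with $u_j=0$. Let $\varrho(p)$ be the natural sum of the ordinals $\rk(u_j,K_j(\tau_j))$ over all early $j$. By Lemma~\ref{timed}(ii), $\varrho(p)<\bar\mu$. Put
\[
r(p)=\bar\mu\cdot\big((N+1)c(p)+\lfloor Ne(p)/n\rfloor\big)+\varrho(p)<\bar\mu\cdot(N+1)^2 .
\]
Thus $r$ orders the triples $(c,\lfloor Ne/n\rfloor,\varrho)$ lexicographically.

Fix $p$. All points $q=(u_j',\tau_j')_j$ in a suitable neighbourhood of $p$ satisfy the following conditions, in which the words early and late refer to $p$:
\begin{itemize}
\item $\tau_j'\le\tau_j$ for every $j$;
\item for early $j$, either $u_j'=u_j$ or $\rk(u_j',K_j(\tau_j))<\rk(u_j,K_j(\tau_j))$;
\item for late $j$ with $u_j\ne0$, the points $u_j'$ and $u_j$ agree at the nonzero coordinate of $u_j$.
\end{itemize}
For such $q$ we have $c(q)\le c(p)$, and strict inequality gives $r(q)<r(p)$.

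Suppose that $c(q)=c(p)$, so that $p$ and $q$ have the same early, critical and late groups. Then $u_j'=u_j$ for every late $j$ with $u_j\neq0$, and hence $e(q)\le e(p)$. For early $j$ we have $K_j(\tau_j')\subseteq K_j(\tau_j)$, so
\[
\rk(u_j',K_j(\tau_j'))\le\rk(u_j',K_j(\tau_j)).
\]
Therefore $\varrho(q)\le\varrho(p)$, with equality only if $u_j'=u_j$ for all early $j$. In particular $r(q)\le r(p)$.

If $r(q)=r(p)$, we compare $\Phi(q)$ and $\Phi(p)$ block by block. The early blocks contribute equally. The $n/N$ critical blocks, if present, account for a difference of at most $2/N$. A late block can contribute differently only if it is counted by $e(p)$ but not by $e(q)$, and then the difference is at most $1/n$. There are $e(p)-e(q)<n/N$ such blocks. So $\norm{\Phi(q)-\Phi(p)}\le3/N$, and Lemma~\ref{rank} yields
\[
\Sz_{6/N}(K(X))\le\bar\mu\cdot(N+1)^2 .
\]
Given $\eps>0$, let $l\ge0$ be the least integer with $6\cdot2^{-l}\le\eps$, and put $\eta(\eps)=\bar\mu\cdot(2^l+1)^2<\omega^\alpha$. If $\eps\ge6/k$ then $l\le k$, which proves (b).

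\smallskip\noindent\emph{Property} (c). Let $\Sz_{1/2}(Z)\le\gamma$, so that also $\Sz_1(Z)\le\gamma$. Write $V_j=\ell_\infty(X_j,Z^*)$ and identify $V_0$ with $Z^*$.

Suppose that $j\ge1$ and $v\in V_j$ are given. Apply Lemma~\ref{timed}(iv), after scaling, to the maps $v(t,\cdot)$, $t\in X_{j-1}$. We obtain $b^j\in\Hh^j$ and means $M_{j,t}^\pm$ on $\{w\in W^j_{\pi(t)}\mid b^j(w)=\pm1\}$ such that
\[
\norm{M_{j,t}^+v(t,\cdot)-M_{j,t}^-v(t,\cdot)}\le\norm v\qquad(t\in X_{j-1}).
\]
These means define linear contractions $M_j^\pm:V_j\to V_{j-1}$ by $(M_j^\pm v')(t)=M_{j,t}^\pm v'(t,\cdot)$. The operator $D_j=\frac12(M_j^+-M_j^-)$ satisfies $\norm{D_jv}\le\frac12\norm v$ for the given $v$. We say that this choice of $b^j$ and $M_j^\pm$ is \emph{adapted to $v$}.

Once choices have been made for all indices of a block $I_i=\{a+1,\dots,a+n\}$, put
\[
P_i^\pm=2^{1-n}\sum_{\substack{\epsilon\in\{-1,1\}^n\\ \epsilon_1\cdots\epsilon_n=\pm1}}M_{a+1}^{\epsilon_1}\cdots M_{a+n}^{\epsilon_n}.
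\]
These are contractions, and $P_i^+-P_i^-=2D_{a+1}\cdots D_{a+n}$.

Now let $z:X\to B_{Z^*}$. We make the choices in the order $j=m,m-1,\dots,1$. For $j\in I_i=\{a+1,\dots,a+n\}$, take the choice at $j$ adapted to
\[
D_{j+1}\cdots D_{a+n}\,P_{i+1}^-\cdots P_n^-z\in V_j ,
\]
where empty products are identities. This vector involves only choices already made. We get
\[
\norm{(P_i^+-P_i^-)P_{i+1}^-\cdots P_n^-z}\le2^{1-n}\qquad(1\le i\le n).
\]
Put $z^\pm=P_1^\pm\cdots P_n^\pm z\in Z^*$. The identity
\[
z^+-z^-=\sum_{i=1}^nP_1^+\cdots P_{i-1}^+(P_i^+-P_i^-)P_{i+1}^-\cdots P_n^-z
\]
shows that $\norm{z^+-z^-}\le n2^{1-n}$.

Each vector $M_1^{\epsilon_1}\cdots M_m^{\epsilon_m}z$ lies in the $w^*$-closed convex hull of the values of $z$ on the set where $b^j(w_j)=\epsilon_j$ for all $j$. The vector $z^\pm$ is an average of such vectors, over those signs whose product on every block is $\pm1$. So $z^\pm$ lies in the $w^*$-closed convex hull of $z(f_{\mathbf b}^{-1}(\pm1))$. Hence $\gap(z,f_{\mathbf b})\le n2^{1-n}$.
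\end{proof}

\section{Counterexamples at singular cardinals}\label{sec:singular}

It remains to prove Proposition~\ref{key} when $\alpha$ is an uncountable cardinal of countable cofinality. Then $\omega^\alpha=\alpha$, and $\nu^+<\alpha$ for every cardinal $\nu<\alpha$. The preceding construction is of no use here, since the bound it gives in (b) grows with $|\gamma|$. We use interlacing finite sets of ordinals instead, an idea suggested by Kalton's interlacing graphs \cite{Ka}. The following lemma takes the place of Lemma~\ref{flat}.

\begin{lemma}\label{tight}
Let $\kappa$ be an uncountable regular cardinal, $\delta>0$, $\Sz_\delta(Z)<\kappa$ and $z:\kappa\to B_{Z^*}$. There is $w\in B_{Z^*}$ such that for every $a<\kappa$ there is $c<\kappa$ with
\[
w\in\overline{\{z(x)\mid a<x<c\}}+\delta B_{Z^*}.
\]
\end{lemma}

\begin{proof}
Put $H_a=\bigcup_{c<\kappa}\overline{\{z(x)\mid a<x<c\}}$. These sets decrease with $a$. By regularity, $H_a$ contains the closure of each of its subsets of cardinality less than $\kappa$. As $\Sz_\delta(Z)<\kappa$, compactness shows that there is a largest ordinal $\xi_a$ such that $H_a$ meets $s_\delta^{\xi_a}(B_{Z^*})$. The ordinals $\xi_a$ do not increase, so they have a constant value $\xi$ from some $a_0$ onwards.

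The set $H_{a_0}\cap s_\delta^\xi(B_{Z^*})$ contains no infinite sequence with mutual distances greater than $\delta$. Indeed, a cluster point of such a sequence would lie in $H_{a_0}\cap s_\delta^{\xi+1}(B_{Z^*})$. So this set is covered by finitely many closed balls of radius $\delta$ with centres in $B_{Z^*}$. Each $H_a$ meets one of these balls, and hence one ball meets every $H_a$. Let $w$ be its centre.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} when $\alpha$ is an uncountable cardinal]
We take $\eta(\eps)=\omega$ for all $\eps$. Given $\gamma<\alpha$ and $n=2^k$, let $\kappa=\max\{|\gamma|,\omega\}^+$ and $X=[0,\kappa]^n$. A sequence $y=(y_1<\dots<y_{n-1})$ in $\kappa$ splits $[0,\kappa]$ into the $n$ clopen intervals
\[
[0,y_1],\ (y_1,y_2],\ \dots,\ (y_{n-1},\kappa].
\]
Let $R_y(x)$ be the number of these intervals that contain a coordinate of $x\in X$. The family $\F$ consists of the continuous functions
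\[
f_y=\frac2k\log_2R_y-1:X\to[-1,1].
\]
The map $x\mapsto\hat x$ is a continuous surjection of the scattered compact space $X$ onto $K(X)$. As $|X|=\kappa$, we have $\hgt K(X)<\kappa^+<\alpha$. This is (a).

For (b), let $d(x)$ be the number of distinct coordinates of $x$, and put $r(x)=n-d(x)$. Fix $x$, with distinct coordinates $a_1<\dots<a_d$. Consider the neighbourhood of $x$ in which each coordinate stays in the same one of the intervals $[0,a_1],(a_1,a_2],\dots,(a_{d-1},a_d]$. For $x'$ in this neighbourhood we have $r(x')\le r(x)$. If equality holds, the distinct coordinates of $x'$ satisfy
\[
a_1'\le a_1<a_2'\le a_2<\dots<a_d'\le a_d .
\]
Now $R_y(x)-1$ is the number of intervals $J_i=[a_i,a_{i+1})$, $1\le i<d$, that contain a term of $y$. The same holds for $x'$ with $J_i'=[a_i',a_{i+1}')$. We have $J_i'\subseteq J_{i-1}\cup J_i$ for $i>1$, and $J_i\subseteq J_i'\cup J_{i+1}'$ for $i<d-1$. Hence $R_y(x')-1\le1+2(R_y(x)-1)$, that is, $R_y(x')\le2R_y(x)$. Likewise $R_y(x)\le2R_y(x')$. It follows that $|f_y(x')-f_y(x)|\le2/k$ for every $y$. Lemma~\ref{rank} gives $\Sz_{4/k}(K(X))\le n$, which proves (b).

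For (c), let $\Sz_{1/2}(Z)\le\gamma$ and $z:X\to B_{Z^*}$, and put $\delta=2^{-n}$. By Proposition~\ref{submult}, $\Sz_\delta(Z)\le\gamma^n<\kappa$. Define maps $z_j:[0,\kappa)^j\to B_{Z^*}$ for $j=n,\dots,0$ as follows. The map $z_n$ is the restriction of $z$. For $t\in[0,\kappa)^{j-1}$, let $z_{j-1}(t)$ be the point given by Lemma~\ref{tight} for $z_j(t,\cdot)$, and let $c(t,a)$ be the ordinal that the lemma associates with $a$.

By regularity we can choose $y_0<y_1<\dots<y_{2n}<\kappa$ such that $c(t,y_{i-1})\le y_i$ for every sequence $t$ in $[0,y_{i-1}]$ of length less than $n$. For $l\in\{0,n\}$ put
\[
Q_l=\prod_{i=1}^n(y_{l+i-1},y_{l+i})\subseteq X .
\]
The sets $\overline{z(Q_l)}+(n-j)\delta B_{Z^*}$ are $w^*$-compact. Downward induction on $j$ therefore gives
\[
z_j(t)\in\overline{z(Q_l)}+(n-j)\delta B_{Z^*}\qquad\text{for all }t\in\prod_{i=1}^j(y_{l+i-1},y_{l+i}).
\]
Thus the single value of $z_0$ is within $n\delta$ of both $\overline{z(Q_0)}$ and $\overline{z(Q_n)}$. For $y=(y_1,\dots,y_{n-1})$ we have $f_y=1$ on $Q_0$ and $f_y=-1$ on $Q_n$. Hence $\gap(z,f_y)\le2n\delta=n2^{1-n}$.
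\end{proof}

This completes the proofs of Proposition~\ref{key}, Theorem~\ref{main} and Corollary~\ref{class}.

\section{Operators with separable range}\label{sec:sep}

The next proposition shows that no operator with separable range can serve in Theorem~\ref{main}. It is an operator form of a theorem of Zippin \cite{Zi} (see also \cite{Be,HSZ}), and we include a proof for completeness.

\begin{proposition}\label{sep}
Let $\alpha>0$ and let $T\in\SZ_\alpha(E,F)$ have separable range. Then $\mathfrak J_FT\mathfrak Q_E$ is a norm limit of operators that factor through spaces $C(L)\in\szl_\alpha$, with $L$ countable and compact.
\end{proposition}

\begin{proof}
The set $K=T^*B_{F^*}$ is $w^*$-metrizable, so there is a continuous surjection $\pi$ of the Cantor set $\Delta$ onto $K$. Fix $\eps>0$ and put $\Delta_\xi=\pi^{-1}(s_\eps^\xi(K))$. We claim that every nonempty clopen set $U\subseteq\Delta\setminus\Delta_\xi$ admits a continuous surjection $\phi$ onto a countable compact space $L$ such that $\hgt L\le\xi$ and $\diam\pi(\phi^{-1}(l))\le\eps$ for all $l\in L$.

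The claim is vacuous for $\xi=0$, and limit stages follow from compactness. At stage $\xi+1$, after splitting $U$ into finitely many clopen sets, we may assume that $U\cap\Delta_\xi$ is nonempty and that its image under $\pi$ has diameter at most $\eps$. Write $U\setminus\Delta_\xi$ as a disjoint union of at most countably many nonempty clopen sets $U_i$, and take maps $\phi_i:U_i\to L_i$ from stage $\xi$. Let $L$ be obtained from $\bigsqcup_iL_i$ by adding a point at infinity, and send $U\cap\Delta_\xi$ to that point. This proves the claim.

Apply the claim with $U=\Delta$ and $\xi=\Sz_\eps(T)<\omega^\alpha$. Then $C(L)\in\szl_\alpha$. For $x\in B_E$, the continuous function $\tilde x=\langle\pi(\cdot),x\rangle$ has oscillation at most $\eps$ on each fibre of $\phi$. By compactness, each point of $L$ has a clopen neighbourhood on whose preimage $\tilde x$ is within $2\eps$ of one of its values. A finite clopen partition of $L$ then gives $g_x\in C(L)$ with $\norm{g_x}\le\norm T$ and $\norm{\tilde x-g_x\circ\phi}\le2\eps$.

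For $y^*\in B_{F^*}$ choose $d(y^*)\in\pi^{-1}(T^*y^*)$. Define $A:\ell_1(B_E)\to C(L)$ by $Ae_x=g_x$, and $B:C(L)\to\ell_\infty(B_{F^*})$ by $(Bg)(y^*)=g(\phi(d(y^*)))$. Then $\norm{\mathfrak J_FT\mathfrak Q_E-BA}\le2\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Let $\alpha$ be a limit ordinal of countable cofinality. By Theorem~\ref{brooker}, the operator of Theorem~\ref{main} is also at distance one from $\bigcup_{\beta<\alpha}\SZ_\beta$. Thus $\SZ_\alpha$ is not generated, as a closed, injective and surjective ideal, by the ideals that precede it, although each single $\eps$-Szlenk index of each of its members is smaller than $\omega^\beta$ for some $\beta<\alpha$.

For countable $\alpha$, our operators act from $\ell_1(\Gamma)$, with $|\Gamma|\le2^{\aleph_0}$, into $\ell_\infty$. By Proposition~\ref{sep}, this size of $\Gamma$ is the least possible under the continuum hypothesis. We do not know what happens without that assumption.

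\begin{question}
Let $0<\alpha<\omega_1$. Can one prove in ZFC that Theorem~\ref{main} holds with $|\Gamma|=\aleph_1$?
\end{question}

Corollary~\ref{class} concerns whole ideals. It does not supply a test for an individual operator, as \cite{CN} does for domains with a shrinking basis.

\begin{question}
Let $\alpha>0$ have countable cofinality. Is there an intrinsic description, in terms of the set $T^*B_{F^*}$, of the operators $T:E\to F$ that belong to $\big(\overline{\Op(\szl_\alpha)}^{\,inj}\big)^{sur}$?
\end{question}

\end{document}
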